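\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
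\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\title{Phase Transitions in the Adversarial Robustness\\ of Deep Random ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the adversarial robustness of a wide random ReLU network on $\R^d$ depends on its depth $L$, a question left open by Bartlett, Bubeck and Cherapanamjeri. For all widths much larger than $dL\log(dL)$, adversarial examples disappear at depth $\sqrt{d\log d}$. If $L/\sqrt{d\log d}\to\lambda$, they exist with limiting probability $\P(|Z|<3\pi/(\sqrt2\lambda))$, where $Z$ is standard Gaussian, and we find the asymptotics of their distance from the input. A single gradient step stops working earlier, at depth $\sqrt d$. In most of the range between the two depths, adversarial examples exist, but at large polynomial width no attack with a given polynomial number of value and gradient queries finds one. If the network is balanced, one gradient step succeeds at every depth once the width is also at least $L^3$; this answers a question of Montanari and Wu for wide ReLU networks. The proofs rest on the dynamics of the covariance map near its parabolic fixed point.
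\end{abstract}

\noindent\textbf{Keywords}: Deep Random Neural Networks, Adversarial Examples, Parabolic Fixed Points, Gaussian Suprema, Query Complexity.

\noindent\textbf{AMS Classification}: 60G15, 60G60, 68T07

\tableofcontents

\section{Introduction}

The label that a neural network assigns to an input can often be changed by a tiny perturbation \cite{Szegedy}, and one gradient step is often enough to find it \cite{GSS}. Networks with random weights are the basic model in which this can be proved, and at fixed depth the phenomenon is well understood \cite{DS,BCGT,BBC,MW}. Much less is known when the depth grows. Bartlett, Bubeck and Cherapanamjeri \cite{BBC} proved that random ReLU networks have adversarial examples at constant depth, and that they can be nearly constant functions when the depth is a large power of the input dimension. They left open how the sensitivity to perturbations decreases with the depth.

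We answer this question for wide networks. The starting point is an idea of Di Lillo, Maini and Marinucci \cite{DMM}: at large depth a random network is governed by the fixed points of its covariance map, and the renormalized iterates of that map have an explicit singular profile. In \cite{DMM} the dimension is fixed, the width is infinite, and the profile decides the limit law of integral functionals. Here the dimension diverges, the width is finite, and the profile decides the extreme values of the network.

\subsection{Informal statements of the results}

Let $f:\R^d\to\R$ be a ReLU network with $L$ hidden layers of width at least $n$ and independent Gaussian weights. Fix an input $x_0\in\Sp$ and define the \emph{adversarial radius}
\[
\rho:=\inf\{|x-x_0|:\ x\in\Sp,\ f(x)f(x_0)\le0\},\qquad \inf\emptyset:=\infty .
\]
Since $f$ is positively homogeneous, $\rho=\infty$ means that all nonzero inputs have the same label.

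\begin{question}[\cite{BBC}]\label{q}
How does $\rho$ depend on $L$ as $d\to\infty$? At which depth do adversarial examples cease to exist, and up to which depth can they be found?
\end{question}

Let $Z$ be the normalized output at $x_0$, a standard Gaussian variable. For $n\gg dL\log(dL)$ there are three regimes.

\subsubsection{Below \texorpdfstring{$\sqrt d$}{sqrt d}: linear behaviour}
If $L\ll\sqrt d$, then $\rho\approx|Z|/\sqrt d$, exactly as for a linear function. One gradient step finds an adversarial example at asymptotically this distance.

\subsubsection{Above \texorpdfstring{$\sqrt d$}{sqrt d}: adversarial examples that are hard to find}
If $\sqrt d\ll L\ll\sqrt{d\log d}$, then
\[
\rho=\frac1{\sqrt d}\exp\Big((1+\oP(1))\frac{Z^2L^2}{9\pi^2d}\Big)=d^{-1/2+\oP(1)},
\]
but the gradient step fails. As soon as $L\gg\sqrt{d\log\log d}$, so does every attack with $d^k$ value and gradient queries, provided that $n\ge d^{k+3}$.

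\subsubsection{At \texorpdfstring{$\sqrt{d\log d}$}{sqrt(d log d)}: the transition to a constant label}
If $L/\sqrt{d\log d}\to\lambda\in(0,\infty)$, then with probability tending to one
\[
\rho=\begin{cases} d^{-\frac12+\frac{\lambda^2Z^2}{9\pi^2}+\oP(1)}&\text{if }|Z|<3\pi/(\sqrt2\lambda),\\[2pt] \infty&\text{otherwise.}\end{cases}
\]
For $L\gg\sqrt{d\log d}$ the label is constant.

\subsection{Discussion: relation to earlier work}

\subsubsection{Adversarial examples in random networks}
Daniely and Schacham \cite{DS} treated networks of rapidly decreasing width, and Bubeck et al.\ \cite{BCGT} treated two-layer networks. The positive result of \cite{BBC} allows depths up to order $\log d/\log\log d$ and gives perturbations of size $C^L/\sqrt d$. The converse in \cite{BBC} needs a depth that is a sufficiently large power of $d$, and subexponential widths. Montanari and Wu \cite{MW} removed the upper bound on the width and allowed general activations, at fixed depth. They asked whether the gradient attack still needs a bound on the depth after the network has been balanced \cite[Section 5]{MW}. Lower bounds on the adversarial distance at infinite width are due to De Palma, Kiani and Lloyd \cite{DKL}.

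The recent papers \cite{Dan,DM} treat convolutional networks. They assume constant depth, except for an existence result in \cite{Dan} for odd activations, which are balanced by symmetry. Query lower bounds for other classifiers were proved in \cite{GU}. We know of no earlier result that locates either of the two thresholds above.

\subsubsection{Lipschitz constants and angles}
Dirksen et al.\ \cite{DFGSV} showed that a wide random ReLU network has Lipschitz constant of order $\sqrt{d\log(eL)}$; like ours, their lower bound uses a Gaussian minoration. This constant increases with $L$, so it does not detect the disappearance of adversarial examples.

The decay $3\pi/L$ of the angle between the features of two inputs is known \cite{HDR}, and its finite-width corrections are studied in \cite{JN}. Buchanan, Gilboa and Wright \cite{BGW} proved uniform concentration of the angles by martingale methods. Our Proposition~\ref{prop:width} is a result of this type. We prove it in full because we need a relative error, down to very small angles, at width nearly linear in $dL$.

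\subsubsection{The fixed-point approach}
ReLU belongs to the sparse regime of \cite{DMM}, in which the covariance map $\kappa$ has a parabolic fixed point at $1$. We take two things from that paper.

The first is the coordinate $(1-\kappa_L)^{-1/2}$, in which a layer acts almost as a translation \cite[Section 5.6]{DMM}; it is the leading term of the classical Fatou coordinate. We show that this description survives the noise of finite layers. It implies that the network is nearly linear below the scale $3\pi/L$, while above that scale its fluctuations decorrelate, as in Derrida's random energy model \cite{Der}.

The second is the use of the nonnegative Taylor coefficients of $\kappa_L$ together with its renormalized profile. Here this shows that almost all the fluctuation is carried by high degrees, which is the source of the query lower bound.

\subsection{Plan of the paper}
Section~\ref{sec:back} fixes the model and recalls standard tools. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The technical statements used there are proved in Section~\ref{sec:aux}.

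\section{Background}\label{sec:back}

All limits are taken as $d\to\infty$; the depth $L\ge1$ and the widths may depend on $d$. Inequalities are asserted for $d$ large, and ``w.h.p.'' means with probability tending to one. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$, $\lesssim$, $\asymp$ are absolute. We write $\oP$ and $\OP$ for the usual orders in probability.

\subsection{Random ReLU networks}
Let $n_0=d$ and $n=\min(n_1,\dots,n_L)$. Let $W_\ell\in\R^{n_\ell\times n_{\ell-1}}$ have i.i.d.\ $N(0,2/n_\ell)$ entries and let $g\sim N(0,I_{n_L})$, all independent. With $\sigma(t)=\max(t,0)$ applied entrywise, set
\[
h_0(x)=x,\qquad h_\ell(x)=\sigma(W_\ell h_{\ell-1}(x)),\qquad f(x)=\ip g{h_L(x)} .
\]
Rescaling a layer does not change the sign of $f$, so this is the classifier studied in \cite{BBC}. We call $W_1,\dots,W_L$ the hidden weights, and we let $\cF_\ell$ be the $\sigma$-field generated by the first $\ell$ of them. The normalized features and output are
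\[
u_\ell(x)=\frac{h_\ell(x)}{|h_\ell(x)|},\qquad F(x)=\ip g{u_L(x)},\qquad Z=F(x_0)\sim N(0,1),
\]
where $u_\ell(x)$ is the first basis vector if $h_\ell(x)=0$.

Let $J_0=I_d$ and $J_\ell=\Lambda_\ell W_\ell J_{\ell-1}$, where $\Lambda_\ell$ is the diagonal matrix with entries $\one\{(W_\ell u_{\ell-1}(x_0))_i>0\}$. Put $J=J_L$. Then $J_\ell x_0=h_\ell(x_0)$, and $\nabla f(x_0)=J^\top g$ almost surely on $\{h_L(x_0)\ne0\}$.

\subsection{The covariance map}
Let $w$ be a standard Gaussian vector, $u,u'$ unit vectors at angle $\theta$, and $j$ any vector. Then
\begin{align}
2\,\E\big[\sigma(\ip wu)\sigma(\ip w{u'})\big]&=\kappa(\cos\theta):=\cos\theta+\frac{\sin\theta-\theta\cos\theta}{\pi},\label{eq:kappa}\\
2\,\E\big[\sigma(\ip wu)\one\{\ip w{u'}>0\}\ip wj\big]&=\Big(1-\frac\theta\pi\Big)\ip uj+\frac{\sin\theta}{\pi}\ip{u'}j.\label{eq:dkappa}
\end{align}
The first identity is from \cite{CS}. The second, which also appears in \cite{HV}, follows by differentiating the homogeneous extension of the first in $u'$. We have $\kappa(t)\ge t$ and $\kappa'(\cos\theta)=1-\theta/\pi$.

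The Hermite expansion of $\sigma$ shows that $\kappa$ has nonnegative Taylor coefficients \cite{DFS,DMM}. Hence its $L$-fold iterate satisfies
\begin{equation}\label{eq:series}
\kappa_L(t)=\sum_{k\ge0}p_kt^k\quad(|t|\le1),\qquad p_k=p_k(L)\ge0,\qquad\sum_kp_k=1 .
\end{equation}
We mostly work with distances instead of correlations. The increasing map $\psi:[0,2]\to[0,2]$ and its iterates $\psi_\ell$ are given by
\[
\psi(s)^2=2-2\kappa(1-s^2/2),\qquad\psi_\ell(s)^2=2-2\kappa_\ell(1-s^2/2).
\]

\subsection{Comparison, concentration and nets}
We use the following standard facts; see \cite{BLM,Ver}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} (Sudakov--Fernique.) If $X,Y$ are centred Gaussian vectors with $\E(X_i-X_j)^2\le\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\max X_i\le\E\max Y_i$.
\item\label{G2} If $\Phi_1,\dots,\Phi_N$ are $K$-Lipschitz functions of a standard Gaussian vector, then each has variance at most $K^2$, and $\E\max_i(\Phi_i-\E\Phi_i)\le K\sqrt{2\log N}$. The expected maximum of $N$ independent standard Gaussians is asymptotic to $\sqrt{2\log N}$.
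\item\label{G3} If $Y$ is the average of $m$ i.i.d.\ centred variables of subexponential norm at most $K$, then $\E e^{\beta Y}\le\exp(CK^2\beta^2/m)$ for $|\beta|\le cm/K$.
\item\label{G4} An $\eta$-separated subset of a ball of radius $R$ in $\R^k$ has at most $(1+2R/\eta)^k$ points. A maximal one has at least $(R/\eta)^k$ points.
\end{enumerate}

\section{Main results}\label{sec:main}

Except in Corollary~\ref{cor:narrow}, we make the following assumption. It puts no upper bound on the widths.

\begin{assumption}\label{ass}
We have $\eps:=\sqrt{dL\log(dL)/n}\to0$.
\end{assumption}

The natural length scale of the network is
\[
a:=3\pi/L .
\]
Let $B(r)=\{x\in\Sp:|x-x_0|\le r\}$. We measure the sensitivity at scale $r$ by
\[
\Delta^\pm(r):=\max_{x\in B(r)}\pm\big(F(x)-F(x_0)\big).
\]

\begin{theorem}[Sensitivity]\label{thm:sens}
Let $r=r(d)\in[(dL)^{-2},2]$. Then w.h.p.
\begin{equation}\label{eq:order}
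\Delta^\pm(r)\asymp a\sqrt{d\log(1+r^2/a^2)} .
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item \textbf{Linear case.} If $r/a\to0$, then $\Delta^\pm(r)=(1+\oP(1))\,r\sqrt d$.
\item \textbf{Logarithmic case.} If $r/a\to\infty$, then $\Delta^\pm(r)=(1+\oP(1))\,a\sqrt{d\log(r/a)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch of the proof]
Given the hidden weights, $F$ is a Gaussian process. The fixed-point analysis shows that for large $L$ its canonical distance between inputs at distance $s$ is close to $sa/(s+a)$. For $s\ll a$ this is the distance of a linear process. For $s\gg a$ it is the distance between independent variables of variance $a^2/2$, and $B(r)$ holds about $(r/a)^d$ points that are this far apart. The full proof is in Section~\ref{sec:sens}.
\end{proof}

The next theorem answers the first two parts of Question~\ref{q}.

\begin{theorem}[Adversarial radius]\label{thm:radius}\leavevmode
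\begin{enumerate}[label=(\roman*)]
\item If $L=o(\sqrt d)$, then $\sqrt d\,\rho=|Z|+\oP(1)$. If $L=O(\sqrt d)$, then $\sqrt d\,\rho$ and its reciprocal are $\OP(1)$.
\item Let $L/\sqrt d\to\infty$ and $L/\sqrt{d\log d}\to\lambda\in[0,\infty]$, and put $z_\lambda=3\pi/(\sqrt2\lambda)\in[0,\infty]$. Then w.h.p.\ $\rho<\infty$ if and only if $|Z|<z_\lambda$. On this event,
\[
\frac d{L^2}\log\big(\sqrt d\,\rho\big)=\frac{Z^2}{9\pi^2}+\oP(1).
\]
\end{enumerate}
\end{theorem}

The existence part extends to narrower networks. For instance, it covers width $d$ and every depth $o(d^{1/3})$.

\begin{corollary}\label{cor:narrow}
Without Assumption~\ref{ass}, if $L=o(\sqrt{d\log d})$ and $L^3=o(n)$, then $\rho\to0$ in probability.
\end{corollary}

We now turn to attacks. Put $v=\nabla f(x_0)/|\nabla f(x_0)|$.

\begin{theorem}[One gradient step]\label{thm:grad}
Let $t=t(d)\ge(dL)^{-2}$ satisfy $t\to0$ and $t/a\to\tau\in[0,\infty)$. Then
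\[
f(x_0\pm tv)-f(x_0)=\pm\,t\sqrt d\,\big((1+\tau)^{-3}+\oP(1)\big).
\]
\end{theorem}

The gradient step of length $t$ moves $x_0$ to $x_0-t\sgn(f(x_0))v$, and it succeeds if it changes the sign of $f$. Let $\med f$ be a median of $f$ under the uniform measure on $\Sp$. The \emph{balanced} network is $f-\med f$.

\begin{corollary}\label{cor:grad}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $L=o(\sqrt d)$ and $z>0$ is fixed, the step of length $z/\sqrt d$ succeeds with limiting probability $\P(|Z|<z)=\lim\P(\rho\le z/\sqrt d)$.
\item If $L/\sqrt d\to\lambda\in(0,\infty)$ and $\tau>0$ is fixed, the step of length $\tau a$ succeeds with limiting probability $\P\big(|Z|<3\pi\tau/(\lambda(1+\tau)^3)\big)$. The best choice, $\tau=1/2$, gives $\P(|Z|<4\pi/(9\lambda))$.
\item Let $L$ be arbitrary and assume also $n\ge L^3$. If $z\to\infty$ and $z=o(\sqrt d)$, the step of length $z/(L\sqrt d)$ succeeds w.h.p.\ on the balanced network.
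\end{enumerate}
\end{corollary}

Part (iii) answers the question of \cite{MW} for wide ReLU networks: after balancing, no bound on the depth is needed, and the perturbation even shrinks with $L$.

Our lower bound holds for a class of attacks that contains all query algorithms.

\begin{definition}
An \emph{attack with $M$ measurements} knows $x_0$ and the hidden weights, and may use independent randomness. It chooses $v_1,\dots,v_M\in\R^{n_L}$ adaptively, receives $\ip g{v_i}$ after the $i$th choice, and outputs $\hat x\in\Sp$. It succeeds if $f(\hat x)f(x_0)\le0$.
\end{definition}

A value of $f$ costs one measurement, and a gradient computed by backpropagation costs $d$. Computation is unrestricted.

\begin{theorem}[Adaptive attacks]\label{thm:query}
For every attack with $M=M(d)\ge1$ measurements:
\begin{enumerate}[label=(\roman*)]
\item $F(\hat x)-F(x_0)=\OP(a\sqrt M)$.
\item If $\sqrt d\le L\le d$ and $M\eps^2\log^2d\le1$, then
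\[
F(\hat x)-F(x_0)=\OP\Big(a\sqrt{d\log\log(dM)+\log M}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:query}
If $L/\sqrt d\to\infty$, every attack that uses only $f(x_0)$ and $\nabla f(x_0)$ fails w.h.p. If $k\ge1$ is fixed, $n\ge d^{k+3}$ and
\[
\sqrt{d\log\log d}\ll L\ll\sqrt{d\log d},
\]
then $\rho=d^{-1/2+\oP(1)}$, and yet every attack with $d^k$ value and gradient queries fails w.h.p., at whatever distance from $x_0$ it searches.
\end{corollary}

\begin{remark}[Limits of the results]
For $r\asymp a$ we obtain the order of $\Delta^\pm(r)$ but not its constant. We do not know whether polynomially many queries suffice between the depths $\sqrt d$ and $\sqrt{d\log\log d}$. Theorem~\ref{thm:query} says nothing about attacks that read $g$. When Assumption~\ref{ass} fails we prove only Corollary~\ref{cor:narrow}, and the thresholds may then depend on the width.
\end{remark}

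\section{Proofs}\label{sec:proofs}

\subsection{Fixed-point asymptotics at finite width}

The following two statements are proved in Sections~\ref{sec:fatou} and~\ref{sec:width}. Part (a) of the first is a uniform version, for ReLU, of the expansion in \cite[Section 5.6]{DMM}.

\begin{lemma}\label{lem:fatou}
Let $s\in(0,2]$ and $\ell\ge0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\psi_\ell(s)\le s$, $\ \psi_\ell(s)\asymp(1/s+\ell)^{-1}$, $\ 1/\psi_\ell(s)\le1/s+C\ell$, and
\begin{equation}\label{eq:fatou}
\frac1{\psi_\ell(s)}=\frac1s+\frac\ell{3\pi}+O\big(\log(1+\ell s)\big).
\end{equation}
\item Let $s_0=s$ and $s_k=\psi(s_{k-1})e^{\xi_k}\in(0,2]$, where $|\xi_1+\dots+\xi_k|\le\eta\le1$ for all $k\le\ell$. Then $s_\ell=(1+O(\eta))\psi_\ell(s)$.
\end{enumerate}
\end{lemma}

Put $\delta=(dL)^{-20}$, and let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{proposition}\label{prop:width}
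There are a deterministic set $\cN\subset\Sp$ containing $x_0,e_1,\dots,e_d$, with $\log|\cN|\lesssim d\log(dL)$, and a map $x\mapsto x^*$ from $\Sp$ to $\cN$ with $|x-x^*|\le\delta$, such that w.h.p.\ the following hold for all $x,y\in\cN$ and $\ell\le L$:
\begin{enumerate}[label=(\alph*)]
\item $|h_\ell(x)|=1+O(\eps)$ and $|h_\ell(x)-h_\ell(y)|\le2|x-y|$;
\item $|u_\ell(x)-u_\ell(y)|=(1+O(\eps))\,\psi_\ell(|x-y|)$;
\item $\|J_\ell^\top J_\ell-I_d\|_{\rm op}\lesssim\eps$;
\item $\sup_{z\in\Sp}|\Phi(z)-\Phi(z^*)|\le(dL)^{-8}$ for each $\Phi\in\{h_L,u_L,f,F\}$.
\end{enumerate}
\end{proposition}

Let $\cE\in\cF_L$ be the event that (a)--(c) hold and that (d) holds for $h_L$ and $u_L$. In the rest of this section we condition on hidden weights in $\cE$, and $\E_g$ denotes expectation over $g$. On $\cE$ the map $h_L$ does not vanish on $\Sp$, so $F$ is continuous and has the sign of $f$. Moreover
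\begin{equation}\label{eq:diam}
|u_L(x)-u_L(y)|\lesssim a\qquad\text{for all }x,y\in\Sp .
\end{equation}

\subsection{Sensitivity}\label{sec:sens}

Let $G\sim N(0,I_d)$. On $\cN$ the canonical distance of $F$ is $(1+O(\eps))\psi_L(|x-y|)\le(1+C\eps)|x-y|$. Comparing $F$ with $(1+C\eps)\ip Gx$ by \ref{G1}, we get for $y\in\cN$ and $\eta>0$
\begin{equation}\label{eq:lin}
\E_g\max_{x\in\cN,\,|x-y|\le\eta}\pm(F(x)-F(y))\le(1+C\eps)\,\eta\sqrt d .
\end{equation}
This maximum is $2\eta$-Lipschitz in $g$. By \ref{G2}, every nonempty $\cN'\subset\cN$ therefore satisfies
\begin{equation}\label{eq:local}
\E_g\max_{y\in\cN'}\ \max_{x\in\cN,\,|x-y|\le\eta}\pm(F(x)-F(y))\lesssim\eta\big(\sqrt d+\sqrt{\log|\cN'|}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Put $\cW(r)=\E_g\max_{\cN\cap B(r)}F$, which is unchanged if $F$ is replaced by $-F$. By Proposition~\ref{prop:width}(d), w.h.p.\ $\Delta^\pm(r)$ lies between the maxima of $\pm(F-F(x_0))$ over $\cN\cap B(r)$ and over $\cN\cap B(r+\delta)$, up to an error $(dL)^{-8}$. Both maxima are $C\min(r,a)$-Lipschitz in $g$. So \ref{G2} gives
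\[
\cW(r)-\OP(\min(r,a))\le\Delta^\pm(r)\le\cW(r+\delta)+\OP(\min(r,a)).
\]
The errors are negligible compared with $\sqrt d\min(r,a)$, and $\delta=o(r)$. It remains to estimate $\cW$. Write $T=r/a$.

\smallskip\noindent\textbf{Small caps.}
By \eqref{eq:lin}, $\cW(r)\le(1+C\eps)r\sqrt d$. For the lower bound let $r\le1$. Lemma~\ref{lem:fatou}(a) gives $\psi_L(s)\ge s/(1+CT)$ for $s\le2r$, so \ref{G1} yields
\[
\cW(r)\ge\frac{1-C\eps}{1+CT}\ \E\max_{x\in\cN\cap B(r)}\ip Gx .
\]
The points of $\Sp$ at distance $r-\delta$ from $x_0$ form a $(d-2)$-sphere of radius $(1+o(1))r\sqrt{1-r^2/4}$. The map $x\mapsto x^*$ sends them into $\cN\cap B(r)$, at a cost of at most $\delta\sqrt d$ in the expected maximum. Hence
\[
\cW(r)\ge(1-o(1))\frac{\sqrt{1-r^2/4}}{1+CT}\,r\sqrt d .
\]
If $T\to0$ then $r\to0$, and (i) follows. We also obtain \eqref{eq:order} for $T\le12$, using $\cW(r)\ge\cW(1)$ when $r>1$.

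\smallskip\noindent\textbf{Large caps, upper bound.}
Let $T\ge1$ and $\gamma\in(0,1]$. Let $\cN'$ be a maximal $\gamma a$-separated subset of $\cN\cap B(r)$, so that $|\cN'|\le(3T/\gamma)^d$. All canonical distances on $\cN$ are at most $\bar a=(1+C\eps)\psi_L(2)$. Comparison with independent $N(0,\bar a^2/2)$ variables gives $\E_g\max_{\cN'}F\le\bar a\sqrt{\log|\cN'|}$. Adding \eqref{eq:local} with $\eta=\gamma a$, we get
\begin{equation}\label{eq:up}
\cW(r)\le(\bar a+C\gamma a)\sqrt{d\log(3T/\gamma)} .
\end{equation}

\smallskip\noindent\textbf{Large caps, lower bound.}
Let $K\ge1$ and $T\ge12K$. The projection of $B(r-\delta)$ onto $x_0^\perp$ contains the ball of radius $r/3$. By \ref{G4}, $B(r-\delta)$ thus contains a $2Ka$-separated set with at least $(T/6K)^{d-1}$ points. Its image under $x\mapsto x^*$ is a $Ka$-separated subset of $\cN\cap B(r)$, on which all canonical distances are at least $(1-C\eps)\psi_L(Ka)$. Comparison with independent variables gives
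\begin{equation}\label{eq:low}
\cW(r)\ge(1-o(1))\,\psi_L(Ka)\sqrt{d\log(T/6K)} .
\end{equation}

Take $K=\gamma=1$. Since $\psi_L(a)\asymp\psi_L(2)\asymp a$, the bounds \eqref{eq:up} and \eqref{eq:low} prove \eqref{eq:order} for $T\ge12$. If $T\to\infty$, then $L\to\infty$, and \eqref{eq:fatou} gives $\psi_L(2)/a\to1$ and $\psi_L(Ka)/a\to K/(K+1)$. Letting $\gamma\to0$ and $K\to\infty$ after $d\to\infty$ proves (ii).
\end{proof}

\subsection{The adversarial radius}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
If $Z>0$, then $\rho\le r$ is equivalent to $\Delta^-(r)\ge Z$. If $Z<0$, it is equivalent to $\Delta^+(r)\ge-Z$. Since $|Z|$ has a continuous law, for deterministic radii $r$ and $z\in[0,\infty]$ we have
\begin{equation}\label{eq:events}
\Delta^\pm(r)\xrightarrow{\ \P\ }z\quad\Longrightarrow\quad\text{w.h.p. }\big(\rho\le r\iff|Z|<z\big).
\end{equation}

(i) If $L=o(\sqrt d)$, Theorem~\ref{thm:sens}(i) gives $\Delta^\pm(z/\sqrt d)\to z$ for each fixed $z>0$. Applying \eqref{eq:events} on a fine finite grid of values of $z$ proves the first claim. If $L=O(\sqrt d)$, then $A:=a\sqrt d$ is bounded below. By \eqref{eq:order}, w.h.p.\ $\Delta^\pm(z/\sqrt d)\asymp A\sqrt{\log(1+z^2/A^2)}$. This quantity is at most $z$ and is increasing in $A$. So, uniformly in $d$, it tends to $0$ as $z\to0$ and to $\infty$ as $z\to\infty$. The second claim follows.

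(ii) Theorem~\ref{thm:sens}(ii) gives
\[
\Delta^\pm(2)=(1+\oP(1))\frac{3\pi\sqrt{d\log L}}{L}\xrightarrow{\ \P\ }z_\lambda .
\]
Indeed, $\log L\sim\frac12\log d$ when $0<\lambda<\infty$, and the cases $\lambda=0,\infty$ follow because $\sqrt{\log L}/L$ is eventually decreasing. Since $\{\rho<\infty\}=\{\rho\le2\}$, the first claim follows from \eqref{eq:events}.

For $0<z<z_\lambda$ put $r_z=a\exp(z^2/(a^2d))$. Then $r_z/a\to\infty$. Also $r_z\to0$, because
\[
\log r_z\le\Big(-\frac12+\frac{\lambda^2z^2}{9\pi^2}+o(1)\Big)\log d .
\]
Theorem~\ref{thm:sens}(ii) gives $\Delta^\pm(r_z)\to z$, while $(d/L^2)\log(\sqrt d\,r_z)\to z^2/(9\pi^2)$. We conclude by \eqref{eq:events} on a fine finite grid in $(0,z_\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:narrow}]
By passing to subsequences, Theorem~\ref{thm:radius} gives $\rho\to0$ in probability whenever Assumption~\ref{ass} holds and $L=o(\sqrt{d\log d})$. We apply this to a subspace.

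Since $L^2/\log(eL)=o(d)$, we can choose $\omega\to\infty$ so slowly that $d':=\lceil\omega L^2/\log(eL)\rceil\le d$ and $\omega^2L^3=o(n)$. Then $d'\ge\omega L$, so $d'\to\infty$ and $d'\log d'\ge\omega L^2$. Moreover $d'L\log(d'L)\lesssim\omega^2L^3=o(n)$. The restriction of $f$ to a fixed $d'$-dimensional subspace containing $x_0$ is a random network with input dimension $d'$. It satisfies both conditions above, and its adversarial radius is at least $\rho$.
\end{proof}

\subsection{One gradient step}

Here constants may depend on $\tau$. The next lemma is proved in Section~\ref{sec:tangent}.

\begin{lemma}\label{lem:tangent}
Let $t$ be as in Theorem~\ref{thm:grad}. W.h.p.\ the hidden weights satisfy the following. For all $x\in\cN$ with $s:=|x-x_0|\le2t$ and all $y\perp x_0$,
\[
\ip{h_L(x)-h_L(x_0)}{Jy}=(1+s/a)^{-3}\ip{x-x_0}y+O\big((\eps+s)s|y|\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
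The two signs are treated in the same way, so let $x_t=x_0+tv$. Let $P$ be the orthogonal projection onto the range of $J$, which has dimension $d$. Since $\nabla f(x_0)=J^\top Pg$, Proposition~\ref{prop:width}(c) gives
\[
|\nabla f(x_0)|=(1+O(\eps))|Pg|=(1+\oP(1))\sqrt d .
\]
Also $\ip{\nabla f(x_0)}{x_0}=f(x_0)=\OP(1)$, so $|x_t|=1+\oP(t)$. Put $\tilde x=(x_t/|x_t|)^*$. Then $\tilde x-x_0=tv+\oP(t)$ and $f(x_t)=|x_t|\,(f(\tilde x)+\oP(t))$. It is therefore enough to prove the claim with $\tilde x$ in place of $x_t$.

Let $\zeta=h_L(\tilde x)-h_L(x_0)$, so that $f(\tilde x)-f(x_0)=\ip g\zeta$ and w.h.p.\ $|\zeta|\le4t$. The vector $\zeta$ depends on $g$ only through $Pg$, which is independent of $(I-P)g$. Hence $\ip{(I-P)g}\zeta=\OP(t)$.

Next, write $Pg=J(\alpha x_0+y)$ with $y\perp x_0$. Then
\[
\alpha x_0+y=(J^\top J)^{-1}\nabla f(x_0)=\nabla f(x_0)+\oP(\sqrt d),
\]
so $\alpha=\oP(\sqrt d)$ and $y=\sqrt d\,v+\oP(\sqrt d)$. By Lemma~\ref{lem:tangent},
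\[
\ip{Pg}\zeta=\alpha\ip{h_L(x_0)}\zeta+\ip{Jy}\zeta=(1+\tau)^{-3}\,t\sqrt d+\oP(t\sqrt d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grad}]
Parts (i) and (ii) follow from Theorem~\ref{thm:grad}, Theorem~\ref{thm:radius}(i) and $f(x_0)=Z+\oP(1)$.

In (iii) the step changes $f$ by $(1+\oP(1))z/L$ in the desired direction. So it suffices to show that $f(x_0)-\med f=\OP(1/L)$. With $dx$ the uniform probability measure on $\Sp$, we have $|f(x_0)-\med f|\le2\int|f(x_0)-f(x)|\,dx$. By \eqref{eq:diam},
\[
\E_g|f(x_0)-f(x)|\le|h_L(x_0)-h_L(x)|\le Ca+\big||h_L(x_0)|-1\big|+\big||h_L(x)|-1\big| .
\]
For each $x\in\Sp$, the unconditional law of $|h_L(x)|^2$ is that of a product of independent variables with mean $1$ and variances $5/n_\ell$. Thus
\[
\E\big(|h_L(x)|-1\big)^2\le\E\big(|h_L(x)|^2-1\big)^2\le(1+5/n)^L-1\lesssim L/n\le L^{-2}.
\]
Markov's inequality concludes the proof.
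\end{proof}

\subsection{Adaptive attacks}

We condition also on the randomness of the attack. By Gram--Schmidt, and by replacing redundant measurements with new ones, we may assume that $M\le n_L$ and that $v_1,\dots,v_M$ are orthonormal. Let $V$ be their span and $P_V$ the projection onto it. The answers $g_i=\ip g{v_i}$ are then i.i.d.\ standard Gaussian, and $v_i$ is a function of $g_1,\dots,g_{i-1}$. Given all the answers, $(I-P_V)g$ is standard Gaussian on $V^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm:query}(i)]
Let $\zeta=u_L(\hat x)-u_L(x_0)$, so that $|\zeta|\lesssim a$ by \eqref{eq:diam}. Then $|\ip{P_Vg}\zeta|\lesssim a|P_Vg|=\OP(a\sqrt M)$ and $\ip{(I-P_V)g}\zeta=\OP(a)$.
\end{proof}

For part (ii), put
\[
\gamma=\frac1{\log d},\qquad\bar u=\frac1d\sum_{i=1}^du_L(e_i),\qquad y_x=\frac{u_L(x)-\bar u}a .
\]
Then $|y_x|\lesssim1$, and the hypothesis on $M$ reads $\eps\le\gamma/\sqrt M$. The next lemma says that $M$ measurements are informative only on a small part of the sphere.

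\begin{lemma}\label{lem:cover}
Under the assumptions of Theorem~\ref{thm:query}(ii), there are an absolute constant $C_1$ and a radius $R\lesssim(a/\gamma)\sqrt{\log(dM)}$ with the following property. For every subspace $V$ of dimension at most $M$, the set $\{x\in\cN:|P_Vy_x|^2>C_1\gamma\}$ is covered by $2N$ balls of radius $R$, where $N=\lceil M/\gamma^2\rceil$.
\end{lemma}

\begin{proof}
\textbf{Low degrees carry little mass.}
By \eqref{eq:fatou}, $\psi_L(s)^2=a^2(1+O(a/s+a\log L))$ for $a\le s\le2$, and $a\log L\le\gamma$ in our range of depths. The coefficient $p_0=\kappa_L(0)$ in \eqref{eq:series} corresponds to $s=\sqrt2$. Hence $1-p_0\lesssim a^2$ and
\begin{equation}\label{eq:flat}
|\kappa_L(1-s^2/2)-p_0|\lesssim\gamma a^2\qquad\text{for }a/\gamma\le s\le2 .
\end{equation}
Let $k_0=\lfloor(\gamma/a)^2\rfloor$, which diverges. Since $p_k\ge0$ and $(1-1/k_0)^k\ge1/4$ for $k\le k_0$, we obtain from \eqref{eq:flat}
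\begin{equation}\label{eq:lowdeg}
\sum_{k=1}^{k_0}p_k\le4\big(\kappa_L(1-1/k_0)-p_0\big)\lesssim\gamma a^2 .
\end{equation}

\smallskip\noindent\textbf{The Gram matrix.}
By Proposition~\ref{prop:width}(b), $\ip{u_L(x)}{u_L(x')}=\kappa_L(\ip x{x'})+O(\eps a^2)$ on $\cN$. Any $x\in\Sp$ has $|x-e_i|\ge1$ for all but at most four indices $i$. So \eqref{eq:flat} gives $\alpha(x):=\ip{u_L(x)}{\bar u}=p_0+O(\gamma a^2)$ for $x\in\cN$, and by averaging $|\bar u|^2=p_0+O(\gamma a^2)$.

Define $R$ by $\exp(-k_0R^2/2)=\gamma/\sqrt M$; it satisfies the stated bound. Let $X\subset\cN$ consist of $N$ points such that $|x-x'|\ge R$ and $|x+x'|\ge R$ for distinct $x,x'\in X$. Write $\Gamma=(\ip{y_x}{y_{x'}})_{x,x'\in X}$ as $\Gamma_1+\Gamma_2$, where
\begin{align*}
a^2\,\Gamma_1(x,x')&=\sum_{k=1}^{k_0}p_k\ip x{x'}^k+\big(p_0-\alpha(x)\big)+\big(|\bar u|^2-\alpha(x')\big),\\
a^2\,\Gamma_2(x,x')&=\sum_{k>k_0}p_k\ip x{x'}^k+O(\eps a^2).
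\end{align*}
The matrix $\Gamma_1$ is the sum of a positive semidefinite matrix of trace $O(N\gamma)$, by \eqref{eq:lowdeg}, and two matrices of rank at most one with entries $O(\gamma)$. So its nuclear norm is $\|\Gamma_1\|_*\lesssim N\gamma$.

The diagonal entries of $\Gamma_2$ are $O(1)$. The others are $O(\gamma/\sqrt M)$, because $|\ip x{x'}|\le1-R^2/2$ and $\eps\le\gamma/\sqrt M$. So its Frobenius norm is $\|\Gamma_2\|_{\rm F}\lesssim\sqrt N+N\gamma/\sqrt M\lesssim N\gamma/\sqrt M$.

\smallskip\noindent\textbf{Conclusion.}
The sum $\sum_{x\in X}|P_Vy_x|^2$ is at most the sum of the $M$ largest eigenvalues of $\Gamma$. Therefore
\[
\sum_{x\in X}|P_Vy_x|^2\le\|\Gamma_1\|_*+\sqrt M\,\|\Gamma_2\|_{\rm F}\le C_1N\gamma
\]
for an absolute constant $C_1$. It follows that the set in the statement contains no such $X$. Take a maximal subset of it with the separation property. This subset has fewer than $N$ points, and the balls of radius $R$ around these points and their antipodes cover the set.
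\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}(ii)]
Let $\cN'$ be a maximal $\gamma a$-separated subset of $\cN$, so that $\log|\cN'|\lesssim d\log d$. Let $\tilde x\in\cN'$ be a point nearest to $\hat x^*$. By \eqref{eq:local} and Proposition~\ref{prop:width}(d), $F(\hat x)-F(\tilde x)=\OP(a\sqrt d)$. Moreover
\[
\frac{F(\tilde x)-F(x_0)}a=\ip g{y_{\tilde x}}-\ip g{y_{x_0}}=\ip{P_Vg}{y_{\tilde x}}+\OP(1).
\]
It remains to bound $\max_{x\in\cN'}|\ip{P_Vg}{y_x}|$.

For $x\in\cN'$ put $c_i(x)=\ip{v_i}{y_x}$. Let $\nu_x$ be the first $i\le M$ with $\sum_{j\le i}c_j(x)^2>C_1\gamma$, and let $\nu_x=\infty$ if there is none. Both $c_i(x)$ and the event $\{\nu_x=i\}$ are determined by $g_1,\dots,g_{i-1}$. Split
\[
\ip{P_Vg}{y_x}=\sum_{i\le M,\ i<\nu_x}c_i(x)g_i+\sum_{\nu_x\le i\le M}c_i(x)g_i=:S'_x+S''_x .
\]
The predictable variation of $S'_x$ is at most $C_1\gamma$. The exponential martingale gives $\E_ge^{\beta S'_x}\le e^{C_1\gamma\beta^2/2}$ for all $\beta$, and so
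\[
\E_g\max_{x\in\cN'}|S'_x|\lesssim\sqrt{\gamma\log|\cN'|}\lesssim\sqrt d .
\]

The sum $S''_x$ vanishes outside the random set $\mathcal A=\{x\in\cN':\nu_x<\infty\}$. By Lemma~\ref{lem:cover} and \ref{G4}, this set always has at most
\[
N_*:=2N\Big(1+\frac{2R}{\gamma a}\Big)^d\quad\text{points},\qquad\log N_*\lesssim\log M+d\log\log(dM).
\]
The predictable variation of $S''_x$ is at most $|y_x|^2\lesssim1$. Starting the exponential martingale at time $i$, we get $\E_g[e^{\beta S''_x}\one\{\nu_x=i\}]\le e^{C\beta^2}\P_g(\nu_x=i)$. Summing over $i$ and $x$,
\[
\E_g\sum_{x\in\mathcal A}e^{\beta S''_x}\le e^{C\beta^2}\,\E_g|\mathcal A|\le e^{C\beta^2}N_* .
\]
With $\beta=\pm\sqrt{\log N_*}$, Markov's inequality gives $\max_x|S''_x|=\OP(\sqrt{\log N_*})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
A successful attack has $|F(\hat x)-F(x_0)|\ge|Z|$, so it suffices to show that this difference is $\oP(1)$. For the first claim use Theorem~\ref{thm:query}(i) with $M=d+1$. For the second, take $M=(d+1)d^k$. Then $M\eps^2\log^2d\le d^{-1/2+o(1)}$, and Theorem~\ref{thm:query}(ii) gives $\OP(\sqrt{d\log\log d}/L)=\oP(1)$. The value of $\rho$ comes from Theorem~\ref{thm:radius}(ii) with $\lambda=0$.
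\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:fatou}: the parabolic fixed point}\label{sec:fatou}

With $\theta=2\arcsin(s/2)$, formula \eqref{eq:kappa} gives
\[
\psi(s)^2=s^2-\frac2\pi(\sin\theta-\theta\cos\theta),\qquad(\psi^2)'(s)=2s\Big(1-\frac\theta\pi\Big).
\]
So $\psi$ is $C^1$ on $(0,2]$, with $0<\psi(s)<s$. It extends analytically across $0$, where $\psi(s)=s-s^2/(3\pi)+O(s^3)$. Consequently
\[
b(s):=\frac1{\psi(s)}-\frac1s
\]
extends to a Lipschitz function on $[0,2]$ with $c\le b\le C$ and $b(0)=1/(3\pi)$. Put $q_j=1/s+j$.

(a) Telescoping gives
\begin{equation}\label{eq:abel}
\frac1{\psi_\ell(s)}=\frac1s+\sum_{j<\ell}b(\psi_j(s)).
\end{equation}
The first three claims follow from the bounds on $b$. For \eqref{eq:fatou}, note that $|b(\psi_j(s))-b(0)|\lesssim1/q_j$ and $\sum_{j<\ell}1/q_j\lesssim\log(1+\ell s)$.

(b) Put $S_k=\xi_1+\dots+\xi_k$. Then $e^{S_k}/s_k=e^{S_{k-1}}(1/s_{k-1}+b(s_{k-1}))$, so
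\[
\frac1{s_k}=\frac{e^{-S_k}}s+\sum_{j<k}e^{S_j-S_k}b(s_j)=\frac1s+\sum_{j<k}b(s_j)+O(\eta q_k).
\]
The first expression shows that $s_k\asymp1/q_k$. Let $E_k=|1/s_k-1/\psi_k(s)|$, so that $|s_k-\psi_k(s)|\lesssim E_k/q_k^2$. Subtracting \eqref{eq:abel} and using that $b$ is Lipschitz, we get
\[
E_k\le C\eta q_k+C\sum_{j<k}\frac{E_j}{q_j^2}.
\]
Since $q_k$ is increasing and $\sum_jq_j^{-2}\le C$, the discrete Gr\"onwall inequality gives $E_\ell\lesssim\eta q_\ell$. Hence $|s_\ell/\psi_\ell(s)-1|=s_\ell E_\ell\lesssim\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:width}: uniform control of the layers}\label{sec:width}

Call a sequence $(Y_\ell)_{\ell\le L}$ \emph{admissible} if $Y_\ell$ is $\cF_\ell$-measurable and, given $\cF_{\ell-1}$, is an average of $n_\ell$ i.i.d.\ centred variables whose subexponential norm is bounded by an absolute constant.

\begin{lemma}\label{lem:sums}
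Consider a family of at most $(dL)^{Cd}$ admissible sequences. W.h.p.\ all of them satisfy
\[
\max_\ell|Y_\ell|\lesssim\frac\eps{\sqrt L},\qquad\max_k\Big|\sum_{\ell\le k}Y_\ell\Big|\lesssim\eps .
\]
In particular $\sum_\ell Y_\ell^2\lesssim\eps^2$, and $\prod_{\ell\le k}(1+Y_\ell)=1+O(\eps)$ for all $k$.
\end{lemma}

\begin{proof}
By \ref{G3}, $\E[e^{\beta Y_\ell}\mid\cF_{\ell-1}]\le e^{C'\beta^2/n}$ for $|\beta|\le cn$. Chernoff's bound with $\beta=\pm n\eps/\sqrt L$ applies to the event $\{\pm Y_\ell\ge K\eps/\sqrt L\}$. Doob's inequality with $\beta=\pm n\eps/L$ applies to the event $\{\max_k\pm\sum_{\ell\le k}Y_\ell\ge K\eps\}$. In both cases the probability is at most
\[
\exp\big(-(K-C')n\eps^2/L\big)=(dL)^{-(K-C')d}.
\]
Take $K$ large and use a union bound.
\end{proof}

For $k\ge0$ let $\cN_k$ be a $2^{-k}$-net of $\Sp$ with at most $(3\cdot2^k)^d$ points, and let $\pi_k$ be a measurable nearest-point map onto it. Let $k_1$ be the least integer with $2^{-k_1}\le\delta$. Set $\cN=\cN_{k_1}\cup\{x_0,e_1,\dots,e_d\}$ and $x^*=\pi_{k_1}(x)$. We apply Lemma~\ref{lem:sums} to sequences indexed by points or pairs of points of $\cN$. Whenever a denominator below vanishes, the corresponding term of the admissible sequence is set to zero.

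\smallskip\noindent\textbf{Proof of (a).}
We have $|h_\ell(x)|^2=|h_{\ell-1}(x)|^2A_\ell(x)$, where $A_\ell(x)=|\sigma(W_\ell u_{\ell-1}(x))|^2$. The sequence $A_\ell(x)-1$ is admissible, which gives the first claim.

Next, let
\[
R_\ell=\frac{|h_\ell(x)-h_\ell(y)|^2}{|h_{\ell-1}(x)-h_{\ell-1}(y)|^2},
\]
with $R_\ell=0$ if the denominator vanishes. By \eqref{eq:kappa} and $\kappa(t)\ge t$, we have $\E[R_\ell\mid\cF_{\ell-1}]\le1$. Since $\sigma$ is $1$-Lipschitz, $Y_\ell=R_\ell-\E[R_\ell\mid\cF_{\ell-1}]$ is admissible. From $R_\ell\le e^{Y_\ell}$ we get
\begin{equation}\label{eq:dist}
|h_k(x)-h_k(y)|^2\le|x-y|^2\exp\Big(\sum_{\ell\le k}Y_\ell\Big)\qquad\text{for all }x,y\in\Sp,
\end{equation}
which gives the second claim.

\smallskip\noindent\textbf{Proof of (b).}
Fix $x\ne y$ in $\cN$ and put $s_\ell=|u_\ell(x)-u_\ell(y)|$. Define
\[
D_\ell=\frac{|\sigma(W_\ell u_{\ell-1}(x))-\sigma(W_\ell u_{\ell-1}(y))|^2}{\psi(s_{\ell-1})^2},\qquad H_\ell=\frac{A_\ell(x)-A_\ell(y)}{\psi(s_{\ell-1})}.
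\]
Their conditional means are $1$ and $0$, by \eqref{eq:kappa}. We have $\psi(s)\asymp s$ and $|\sigma(z)^2-\sigma(z')^2|\le|z-z'|(|z|+|z'|)$, so $D_\ell-1$ and $H_\ell$ are admissible. For nonzero vectors $p,q$,
\[
\Big|\frac p{|p|}-\frac q{|q|}\Big|^2=\frac{|p-q|^2-(|p|-|q|)^2}{|p||q|}.
\]
Hence, as long as $s_{\ell-1}>0$,
\[
\frac{s_\ell^2}{\psi(s_{\ell-1})^2}=\frac{D_\ell-H_\ell^2\big(\sqrt{A_\ell(x)}+\sqrt{A_\ell(y)}\big)^{-2}}{\sqrt{A_\ell(x)A_\ell(y)}} .
\]
On the event of Lemma~\ref{lem:sums} the right side is $1+O(\eps)$, so by induction all $s_\ell$ are positive. Taking logarithms, $\xi_\ell:=\log(s_\ell/\psi(s_{\ell-1}))$ satisfies
\[
2\xi_\ell=(D_\ell-1)-\tfrac12(A_\ell(x)-1)-\tfrac12(A_\ell(y)-1)+O(\eps^2/L).
\]
All partial sums of $(\xi_\ell)$ are therefore $O(\eps)$, and Lemma~\ref{lem:fatou}(b) applies.

\smallskip\noindent\textbf{Proof of (c).}
For unit vectors $u,j$ and a standard Gaussian $w$, the symmetry $w\mapsto-w$ gives $2\E[\one\{\ip wu>0\}\ip wj^2]=1$. So the sequence $|J_\ell x|^2/|J_{\ell-1}x|^2-1$ is admissible, and $|J_\ell x|^2=1+O(\eps)$ for all $x\in\cN$. The norm of a symmetric matrix is at most twice the maximum modulus of its quadratic form on a $1/4$-net, which proves (c).

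\smallskip\noindent\textbf{Proof of (d).}
Let $p=2d$. Since $Lp/n\to0$, \eqref{eq:dist} and \ref{G3} give, for all $x,y\in\Sp$,
\[
\E|h_L(x)-h_L(y)|^{2p}\le e^{CLp^2/n}|x-y|^{2p}\le(2|x-y|)^{2p}.
\]
A standard Gaussian has $2p$th moment at most $(2p)^p$. So both $\Phi=h_L$ and $\Phi=f/\sqrt{2p}$ satisfy $\|\Phi(x)-\Phi(y)\|_{L^{2p}}\le2|x-y|$. There are at most $(6\cdot2^k)^{2d}$ pairs $(\pi_k(x),\pi_{k+1}(x))$, and each has length at most $2^{1-k}$. Hence
\[
\Big\|\sup_x|\Phi(\pi_{k+1}(x))-\Phi(\pi_k(x))|\Big\|_{L^{2p}}\le(6\cdot2^k)^{1/2}\,2^{2-k}\lesssim2^{-k/2}.
\]
Summing over $k\ge k_1$ and using the continuity of $\Phi$, we get $\E\sup_x|\Phi(x)-\Phi(x^*)|\lesssim(dL)^{-10}$. By Markov's inequality, (d) holds w.h.p.\ for $h_L$ and $f$, even with $(dL)^{-9}$ on the right.

Finally, w.h.p.\ $|h_L|=1+O(\eps)$ on $\cN$ and $\max_\cN|f|\lesssim\sqrt{d\log(dL)}$, by (a) and \ref{G2}. Dividing by $|h_L|$ gives (d) for $u_L$ and $F$. \qed

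\subsection{Proof of Lemma~\ref{lem:tangent}: decorrelation from the tangent map}\label{sec:tangent}

The error term is linear in $y$. So it suffices to treat $y$ in a $1/2$-net of the unit sphere of $x_0^\perp$, which has at most $5^d$ points. Fix such a $y$, and fix $x\in\cN$ with $0<s=|x-x_0|\le2t$. Note that $s\to0$ and $Ls=O(1)$. Put
\[
X_\ell=\ip{h_\ell(x)-h_\ell(x_0)}{J_\ell y},\qquad\xi_\ell=X_\ell-\E[X_\ell\mid\cF_{\ell-1}],
\]
and let $\theta_\ell$ be the angle between $u_\ell(x)$ and $u_\ell(x_0)$. By \eqref{eq:dkappa},
\[
\E[X_{\ell+1}\mid\cF_\ell]=\Big(1-\frac{\theta_\ell}\pi\Big)X_\ell+\frac{|h_\ell(x)|\sin\theta_\ell-|h_\ell(x_0)|\,\theta_\ell}\pi\,\ip{u_\ell(x_0)}{J_\ell y}.
\]
On $\cE$ we have $|X_\ell|\lesssim s$ and $\theta_\ell=(1+O(\eps+s))\psi_\ell(s)$. The fraction in the last term is $O(s^2)$, by Proposition~\ref{prop:width}(a). Also $|\ip{u_\ell(x_0)}{J_\ell y}|\lesssim\eps$, by Proposition~\ref{prop:width}(c), because $h_\ell(x_0)=J_\ell x_0$ and $y\perp x_0$. Therefore
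\[
X_{\ell+1}=\Big(1-\frac{\psi_\ell(s)}\pi\Big)X_\ell+\xi_{\ell+1}+O\big((\eps+s)s^2\big).
\]
The products $\Pi_\ell=\prod_{j=\ell}^{L-1}(1-\psi_j(s)/\pi)$ are deterministic and lie in $[0,1]$. Iterating, and using $Ls=O(1)$,
\begin{equation}\label{eq:XL}
X_L=\Pi_0\ip{x-x_0}y+\sum_{\ell=1}^L\Pi_\ell\xi_\ell+O\big((\eps+s)s\big).
\end{equation}

Given $\cF_{\ell-1}$, the variable $X_\ell$ is an average of $n_\ell$ i.i.d.\ terms of subexponential norm at most $C|h_{\ell-1}(x)-h_{\ell-1}(x_0)|\,|J_{\ell-1}y|$. So the sequence
\[
s^{-1}\,\Pi_\ell\,\xi_\ell\,\one\big\{|h_{\ell-1}(x)-h_{\ell-1}(x_0)|\le2s,\ |J_{\ell-1}y|\le2\big\}
\]
is admissible, and on $\cE$ all the indicators equal one. By Lemma~\ref{lem:sums}, w.h.p.\ the sum in \eqref{eq:XL} is $O(\eps s)$ for all $x$ and $y$ at once.

It remains to compute $\Pi_0$. By \eqref{eq:fatou}, $\psi_j(s)=s/(1+js/3\pi)+O(s^2)$ for $j\le L$. Hence
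\[
\log\Pi_0=-\frac1\pi\sum_{j<L}\frac s{1+js/3\pi}+O(Ls^2)=-3\log\Big(1+\frac sa\Big)+O(s).
\]
Inserting this in \eqref{eq:XL} proves the lemma. \qed

\end{document}
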